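# Exact Decimation and the Correlation Length of a Disordered Oscillator Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study frequency clusters in a chain of nearest-neighbor coupled phase oscillators with random frequencies and random couplings of width $\mu$. We prove a strong coupling decimation rule that holds for the full nonlinear dynamics and for every initial condition. It implies that the mean cluster size and the decay length of the size distribution are both of order $\mu^{\nu}$, with $\nu=\alpha\gamma/(\alpha+\gamma)$. Here $\alpha$ is the stable index of the frequencies and $\gamma$ describes the weakest couplings. We also calculate exactly, at every $\mu$, the largest decay length that any choice of initial phases can produce. It is attained when the frequency disorder is switched on slowly, and its amplitude at large $\mu$ is set by the ground state of $|p|^\alpha+|y|^\gamma$. For Lorentzian disorder this length is asymptotic to $a\sqrt\mu$, with $1.11<a<1.17$.

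## I. INTRODUCTION

Oscillators with different natural frequencies can settle on a common rhythm once they interact. The effect occurs in lasers, in Josephson arrays, and in many biological systems [1]. When every oscillator is coupled to every other, mean-field theory describes it in detail [2].

Much less can be calculated for short-range interactions. Strogatz and Mirollo [3] proved that a chain with random frequencies does not synchronize on a macroscopic scale. It breaks into finite clusters, and the basic question is how large they are.

Kogan, Rogers, Cross, and Refael [4] addressed this question with a real-space renormalization group (RG), for random couplings of width $\mu$. They found an exponential distribution of cluster sizes, with decay length $\xi\propto\mu^\nu$ and $\nu\simeq0.48$ for Lorentzian disorder. Lee *et al.* [5] then followed the RG flow analytically. For a coupling density that is finite and nonzero at the origin, they predicted $\nu=1/2$ for Lorentzian frequencies and $\nu=2/3$ for frequencies of finite variance. They also estimated the prefactor of the mean cluster size, and their simulations support these predictions.

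In both works the clusters are treated as rigid, the torques from neighboring clusters are neglected or treated perturbatively, and the initial phases do not enter the RG. To our knowledge, neither exponent has been derived from the equations of motion, and no exact expression for $\xi$ is known. The difficulty is that the sine coupling is not monotone, so the existence of a locked state does not imply that the chain reaches it.

In this paper we remove these approximations. We determine the exponent for a two-parameter family of universality classes, simultaneously for all initial conditions. The family contains both predictions above, as well as coupling densities that vanish or diverge at the origin. We then go beyond the exponent and obtain an exact formula for the maximal decay length, together with its amplitude at large coupling.

Section II states the results and derives the exact decimation step. Section III applies it to the cluster statistics, calculates the decay length, and gives examples. Section IV discusses what remains open.

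## II. STRONG DISORDER DECIMATION

### A. Model and results

The chain obeys

$$\dot\theta_i=\omega_i+K_{i-1}\sin(\theta_{i-1}-\theta_i)+K_i\sin(\theta_{i+1}-\theta_i),\qquad i\in\mathbb Z. \tag{1}$$

Each velocity is bounded, so solutions exist for all initial phases as limits of finite chains. We will not need uniqueness.

Bond $i$ has phase difference $\phi_i=\theta_{i+1}-\theta_i$ and carries the torque $I_i=K_i\sin\phi_i$. We call it *locked* if $\phi_i(t)/t\to0$ and *broken* otherwise. A *cluster* is a maximal run of oscillators joined by locked bonds. Whenever average frequencies exist, this is the definition of Ref. [4].

All the $\omega_i$ and $K_i$ are independent, and we make two assumptions.

1. The frequencies have an even density $g$ that is nonincreasing in $|\omega|$. Its characteristic function satisfies $1-\hat g(p)\sim D|p|^\alpha$ as $p\to0$, with $D>0$ and $0<\alpha\le2$.
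2. The couplings are $K_i=\mu\kappa_i$, where $\kappa_i>0$ has a density. Its distribution function satisfies $\Phi(x)\sim Ax^\gamma$ as $x\to0$, with $A,\gamma>0$. Also $x\Phi'(x)\le C_0\Phi(x)$ for all $x$, for some $C_0\ge1$.

The last condition holds for every nonincreasing density. Lorentzian frequencies have $\alpha=D=1$, and frequencies of variance $\sigma^2$ have $\alpha=2$, $D=\sigma^2/2$. Half-Lorentzian couplings have $\gamma=1$, $A=2/\pi$.

Define a torque scale $F$ and a length $\ell$ by $DF^{-\alpha}=A(F/\mu)^\gamma=1/\ell$. Then

$$\ell=\left(\frac{\mu^{\alpha\gamma}}{A^\alpha D^\gamma}\right)^{1/(\alpha+\gamma)}\propto\mu^\nu,\qquad \nu=\frac{\alpha\gamma}{\alpha+\gamma}. \tag{2}$$

A sum of $\ell$ frequencies is of order $F$, and about one bond in $\ell$ is weaker than $F$. This is the balance that underlies the heuristic argument of Ref. [5]. Below, $c$ and $C$ denote positive constants that depend only on $g$ and $\Phi$, unless other parameters are said to be fixed.

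Let $P_n^+$ be the probability that oscillators $1,\dots,n$ lie in one cluster for *some* solution. Let $P_n^-$ be the probability that they do so for *every* solution. These may be read as outer and inner probabilities, since all our bounds use explicit events of the disorder. Set

$$\frac1{\xi_+}=-\limsup_{n\to\infty}\frac{\ln P_n^+}{n},\qquad \frac1{\xi_-}=-\liminf_{n\to\infty}\frac{\ln P_n^-}{n}. \tag{3}$$

Suppose a translation-invariant preparation of the chain gives $N_m$ clusters of size $m$ per site. The corresponding probability is then $\sum_{m\ge n}(m-n+1)N_m$. The decay length of $N_m$, which is the $\xi$ of Ref. [4], therefore lies between $\xi_-$ and $\xi_+$. The mean cluster size, used in Ref. [5], is the inverse density of broken bonds.

**Theorem 1.** *For all sufficiently large $\mu$:*

*(a) Almost surely, for every solution of Eq. (1), the lower and upper densities of broken bonds lie between $c/\ell$ and $C/\ell$.*

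*(b) $c\ell\le\xi_-\le\xi_+\le C\ell$.*

Next let $V(x)=\mathbb P(K>|x|)$, and define a transfer operator on $L^2(\mathbb R)$ by

$$(Tf)(x)=\sqrt{V(x)}\int g(x-x')\sqrt{V(x')}\,f(x')\,dx'. \tag{4}$$

It is symmetric with a nonnegative kernel. It is compact because $V$ and $\hat g$ vanish at infinity. Its norm $\lambda$ is thus its largest eigenvalue, and $0<\lambda<1$ because $V(x)<1$ for $x\neq0$.

**Theorem 2.** *For every $\mu>0$, $n^{-1}\ln P_n^+\to\ln\lambda$, so that*

$$\xi_+=-1/\ln\lambda. \tag{5}$$

*The same rate is obtained by starting from $\theta_i=0$ and replacing $\omega_i$ by $\omega_i\min(t/\tau,1)$, with $\tau\to\infty$ before $n\to\infty$.*

**Theorem 3.** *Let $E_0$ be the ground state energy of $H=|p|^\alpha+|y|^\gamma$, where $p=-i\,d/dy$. Then $\xi_+\sim\ell/E_0$ as $\mu\to\infty$.*

### B. Strong coupling decimation step

Take three bonds $a<i<b$. They enclose two groups of $m_L=i-a$ and $m_R=b-i$ oscillators, with mean intrinsic frequencies $\Omega_L$ and $\Omega_R$. Define partial sums by $S_k-S_{k-1}=\omega_k$, and put

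$$w=\frac{m_R}{m_L+m_R},\qquad B=S_i-wS_a-(1-w)S_b=\frac{m_Lm_R}{m_L+m_R}(\Omega_L-\Omega_R). \tag{6}$$

**Decimation rule.** *Suppose that, in some solution, all bonds strictly between $a$ and $b$ other than $i$ are locked. If*

$$K_i>|B|+wK_a+(1-w)K_b, \tag{7}$$

*then bond $i$ is locked as well.*

Without its last two terms, Eq. (7) is the criterion $r_{SC}>1$ of Ref. [4]. Those two terms account for all effects of the rest of the chain. The two groups need not be rigid.

To prove the rule, let $L_k$ be the affine function of $k$ that equals $S_k+K_k$ at $k=a$ and $k=b$. Put $u_k=S_k+I_k-L_k$. Equation (1) gives

$$\dot\phi_k=u_{k+1}-2u_k+u_{k-1},\qquad u_a\le0,\quad u_b\le0. \tag{8}$$

This is a forward-backward diffusion equation on a lattice. We use an entropy inequality of the type introduced for such equations in Ref. [6] and established on lattices by Helmers and Herrmann [7]. With $h(u)=\max(u,0)$, define

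$$G_k(\phi)=\int_0^\phi h(S_k-L_k+K_k\sin z)\,dz .$$

Since $h(u_a)=h(u_b)=0$, summation by parts yields

$$\frac{d}{dt}\sum_{a<k<b}G_k(\phi_k)=-\sum_{k=a}^{b-1}\big[h(u_{k+1})-h(u_k)\big](u_{k+1}-u_k)\le0. \tag{9}$$

The integrand of $G_k$ is periodic, so $G_k(\phi)$ equals $\bar h_k\phi$ plus a bounded function, where $\bar h_k\ge0$ is the mean of the integrand. Hence $\sum_k\bar h_k\phi_k(t)$ is bounded above for $t\ge0$.

Every term with $k\ne i$ is $o(t)$ by hypothesis. Moreover $\bar h_i>0$, because Eq. (7) gives

$$S_i-L_i+K_i=B+K_i-wK_a-(1-w)K_b>0 .$$

Therefore $\limsup\phi_i/t\le0$. The symmetry $(\theta,\omega)\to(-\theta,-\omega)$ preserves Eq. (7) and gives $\liminf\phi_i/t\ge0$. This proves the rule.

### C. Implementation

As in the analytical RG of Ref. [5], we decimate bonds in order of decreasing strength. Let $a_i$ and $b_i$ be the nearest bonds weaker than $i$ on its left and right. Call bond $i$ *safe* if Eq. (7) holds with $a=a_i$ and $b=b_i$.

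If all bonds strictly between $a_i$ and $b_i$ are safe, then they are all locked in every solution. This follows by induction from the strongest of them downward. When bond $j$ is reached, the other bonds between $a_j$ and $b_j$ are stronger and have already been shown to be locked.

We now estimate how often a step fails. Assumption 1 implies $1-\hat g(p)\le C|p|^\alpha$ for all $p$. For $X=\sum_kc_k\omega_k$ it follows that

$$\mathbb E\min(1,X^2)\le7\int_0^1\Big[1-\prod_k\hat g(c_kp)\Big]dp\le C\sum_k|c_k|^\alpha. \tag{10}$$

Here we used $\min(1,X^2)\le7(1-\sin X/X)$, and $1-\prod z_k\le\sum(1-z_k)$ for $z_k\in[-1,1]$.

The quantiles $q_i=\Phi(K_i/\mu)$ are independent and uniform on $(0,1)$. Condition on $K_i$ and on the positions $a=a_i$ and $b=b_i$. The gaps $K_i-K_a$ and $K_i-K_b$ are then independent of each other and of the frequencies. By Assumption 2, for $0<z<K_i$ each gap is at most $z$ with probability

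$$1-\frac{\Phi((K_i-z)/\mu)}{\Phi(K_i/\mu)}\le1-(1-z/K_i)^{C_0}\le \frac{C_0z}{K_i}.$$

The final bound is trivial for $z\ge K_i$.

If $i$ is unsafe, then $w(K_i-K_a)+(1-w)(K_i-K_b)\le|B|$. Both gaps must therefore be small: $K_i-K_a\le|B|/w$ and $K_i-K_b\le|B|/(1-w)$. By Eq. (10), the conditional probability of this is at most

$$\mathbb E\min\Big(1,\frac{C_0^2B^2}{w(1-w)K_i^2}\Big)\le \frac{C}{K_i^\alpha}\Big[m_L\Big(\frac{m_R}{m_L}\Big)^{\alpha/2}+m_R\Big(\frac{m_L}{m_R}\Big)^{\alpha/2}\Big]\le C\,\frac{m_L+m_R}{K_i^\alpha}.$$

The last step is the weighted inequality between geometric and arithmetic means.

Given $q_i=q$, the lengths $m_L$ and $m_R$ are geometric with mean $1/q$. Also $K_i\ge c\mu q^{1/\gamma}$, since $\Phi(x)\le Cx^\gamma$ for all $x$. Finally, $\mu^\alpha$ is a constant multiple of $\ell^{1+\alpha/\gamma}$. Together these give

$$\mathbb P(i\text{ unsafe}\mid q_i=q)\le C(\ell q)^{-1-\alpha/\gamma}. \tag{11}$$

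In summary, decimation rarely fails until it reaches the weakest fraction $1/\ell$ of the bonds.

## III. THE UNSYNCHRONIZED PHASE

### A. Mean cluster size

We first bound the density of broken bonds from above. Let $\mathcal U$ be the event that some bond strictly between $a_0$ and $b_0$ is unsafe. Bond $0$ can break only on $\mathcal U$. A union bound and translation invariance give

$$\mathbb P(\mathcal U)\le\frac1\ell+\sum_j\mathbb P\big(q_0>1/\ell,\ a_0<j<b_0,\ j\text{ unsafe}\big)=\frac1\ell+\mathbb E\big[\mathcal N\,\mathbf 1_{0\text{ unsafe}}\big],$$

where $\mathcal N$ counts the bonds $i$ with $a_i<0<b_i$ and $q_i>1/\ell$.

These bonds are $0$ itself and the successive record minima of $q$ on either side of it. Thus $\mathcal N=0$ if $q_0\le1/\ell$. The first records are $a_0$ and $b_0$, and the safety of bond $0$ depends only on the disorder up to them. Given that disorder, the later record values on each side form a Poisson process of intensity $dq/q$ below the first record. The conditional mean of $\mathcal N$ is therefore at most $3+2\ln(\ell q_0)$, and Eq. (11) yields

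$$\mathbb P(\mathcal U)\le\frac1\ell+\frac C\ell\int_1^\infty v^{-1-\alpha/\gamma}(3+2\ln v)\,dv\le\frac{C}{\ell}. \tag{12}$$

The event $\mathcal U$ involves only the disorder. The ergodic theorem thus gives the upper bound in Theorem 1(a) for all solutions at once.

For the lower bound we use the necessary condition of Strogatz and Mirollo [3]. Suppose oscillators $a+1,\dots,b$ lie in one cluster. Along some sequence of times, the time averages of $I_a,\dots,I_b$ converge to limits $x_k$. Averaging Eq. (1) shows that, for some $\Omega$,

$$x_k=x_{k-1}+\Omega-\omega_k\quad(a<k\le b),\qquad |x_k|\le K_k\quad(a\le k\le b). \tag{13}$$

In particular $x_k+S_k$ is affine in $k$. For each $i$ between $a$ and $b$ this forces

$$|B|\le K_i+wK_a+(1-w)K_b .$$

Divide a window of $5\lceil\ell\rceil$ bonds into five equal parts. With probability at least $c$, the first, third, and fifth parts each contain a bond weaker than $F/10$. Call the first such bonds $a$, $i$, and $b$. Then $m_L,m_R\ge\ell$ and $1/4\le w\le3/4$. For large $\mu$,

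$$\mathbb E\cos(B/F)=\hat g(w/F)^{m_L}\,\hat g\big((1-w)/F\big)^{m_R}\le\Big(1-\frac{4^{-\alpha}}{2\ell}\Big)^{2\ell}\le e^{-1/16}.$$

The left side is at least $\cos(1/5)-2\,\mathbb P(|B|>F/5)$, and $\cos(1/5)>e^{-1/16}$. So $|B|>F/5$ with probability at least $c$. The window then contains a broken bond in every solution. Disjoint windows are independent, and the law of large numbers completes the proof of Theorem 1(a).

### B. Cluster size distribution

To bound $\xi_-$ from below, we construct arbitrarily long stretches of safe bonds by repeated doubling.

A *block* of size $m$ consists of $m$ consecutive oscillators and their $m-1$ inner bonds. Call it *$\Gamma$-safe* if its inner couplings exceed $\Gamma$ and its inner bonds are all safe when both bounding bonds are given strength $\Gamma$. Weakening the bounding bonds only helps Eq. (7). A $\Gamma$-safe block between bonds of strength at most $\Gamma$ is therefore locked in every solution.

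Let $\rho=Y/\ell$, with a constant $Y$ to be chosen. Define $\Gamma_0$ by $\Phi(\Gamma_0/\mu)=\rho/2$, and put $\Gamma_r=4^{-r}\Gamma_0$. A block is *good at level $r$* if

- it is $\Gamma_r$-safe,
- its size lies between $2^r/(16\rho)$ and $16\cdot2^r/\rho$, and
- its mean frequency is at most $M\Gamma_0\rho$ in magnitude, where $M$ is another constant.

We follow the weights

$$W_r=\rho\sum_m\mathbb P(\text{the block on sites }1,\dots,m\text{ is good at level }r).$$

*Level zero.* Condition on $q_0\le\rho$, and let $m$ be the first positive index with $q_m\le\rho$. The weight $W_0$ is at least the probability that the block $1,\dots,m$ so obtained is good.

By translation invariance and Eq. (11), the mean number of unsafe inner bonds in this block is

$$\rho^{-1}\,\mathbb P(q_0>\rho,\ 0\text{ unsafe})\le CY^{-1-\alpha/\gamma}.$$

Choose $Y$ so that this is at most $1/16$. Independently of the block, both bounding bonds exceed $\Gamma_0$ with probability $1/4$. In that case a block that is not $\Gamma_0$-safe has an unsafe inner bond. Hence the block fails to be $\Gamma_0$-safe with probability at most $1/4$.

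The size $m$ is geometric with mean $1/\rho$, so it misses the allowed range with probability at most $1/8$. For $m$ in that range, Eq. (10) bounds the probability of violating the frequency condition by $CM^{-\alpha}/(\rho\Gamma_0^\alpha)$. Since $\rho\Gamma_0^\alpha\ge cY^{1+\alpha/\gamma}$, we can choose $M$ to make this at most $1/8$. Thus $W_0\ge1/2$.

*Doubling.* Join two good blocks of level $r$ by a bond with $\Gamma_r/2<K\le\Gamma_r$, and place the result between bonds of strength $\Gamma_{r+1}=\Gamma_r/4$. The old inner bonds remain safe. By Eqs. (6) and (7), the joining bond is safe provided that

$$|\Omega_L-\Omega_R|\le8^{-r}\rho\Gamma_0/64 .$$

The joined block is then good at level $r+1$.

Divide the allowed range of mean frequencies into $\lceil128M8^r\rceil$ bins of at most this width, and join only blocks from the same bin. The joining bond is the weakest inner bond of the new block, so no block is counted twice. For large $\mu$, its strength lies in the required interval with probability at least $c4^{-\gamma r}\rho$, uniformly in $r$. The Cauchy–Schwarz inequality over the bins gives

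$$W_{r+1}\ge\frac{c\,4^{-\gamma r}}{\lceil128M8^r\rceil}\,W_r^2\ge e^{-C(r+1)}W_r^2 . \tag{14}$$

Take logarithms and divide by $2^{r+1}$. Since $\sum_r(r+1)2^{-r-1}$ converges, we obtain $W_r\ge e^{-C2^r}$.

For large $n$, choose $r$ with $16\rho n\le2^r<32\rho n$. At most $16\cdot2^r/\rho$ sizes contribute to $W_r$, and all are at least $n$. For one of them the block is good with probability at least $2^{-r}W_r/16$. Requiring both bounding bonds to be weaker than $\Gamma_r$ gives

$$P_n^-\ge c\rho^2\,16^{-\gamma r}\,2^{-r}e^{-C2^r}.$$

Hence $1/\xi_-\le C\rho$, which is the lower bound in Theorem 1(b). The upper bound will follow from Theorem 3.

### C. Exact decay length

We now prove Theorem 2, with $\mu$ fixed. For small $\epsilon$ of either sign, let $T_\epsilon$ be the operator (4) built from $V_\epsilon(x)=\mathbb P(K+\epsilon>|x|)$, and let $\lambda_\epsilon$ be its norm. Since $V_\epsilon\to V$ uniformly, $\lambda_\epsilon\to\lambda$ as $\epsilon\to0$.

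#### 1. Upper bound

Let $T_{\epsilon,\Omega}$ be obtained from $T_\epsilon$ by replacing $g(x-x')$ with $g(x-x'-\Omega)$. We first show that

$$\|T_{\epsilon,\Omega}\|\le\lambda_\epsilon . \tag{15}$$

Riesz's inequality [8] states that $\iint\psi_1(x)\psi_2(x-x')\psi_3(x')\,dx\,dx'$ does not decrease when three nonnegative functions are replaced by their symmetric decreasing rearrangements. Apply it to $\psi_1=\sqrt{V_\epsilon}f_1$, $\psi_3=\sqrt{V_\epsilon}f_3$, and the shifted density, whose rearrangement is $g$. Rearrangement does not increase $\int\psi^2/V_\epsilon$, because $1/V_\epsilon$ is even and nondecreasing in $|x|$. This proves Eq. (15).

Fix small $\epsilon,\delta>0$. Call site $k$ *tame* if $|\omega_k|$, $K_{k-1}$, and $K_k$ are all at most $R$. Sites of equal parity are tame independently, with a probability that tends to one as $R\to\infty$. We can therefore fix $R$ so that, except with probability $O(\lambda^n)$, there are tame sites $j\le\delta n$ and $k\ge(1-\delta)n$ among $1,\dots,n$.

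If oscillators $1,\dots,n$ lie in one cluster, then Eq. (13) has a solution with $|x_j|,|x_k|\le R$ and $|\Omega|\le3R$. The pair $(x_j,\Omega)$ determines $x_j,\dots,x_k$. Changing $x_j$ by at most $\epsilon/2$ and $\Omega$ by at most $\epsilon/(2n)$ moves each of these by less than $\epsilon$. So the pairs that satisfy all the constraints relaxed by $\epsilon$ fill an area of at least $\epsilon^2/n$.

Let $\chi$ equal $\sqrt{V_\epsilon}$ on $|x|\le R+\epsilon$ and vanish elsewhere. For given $j$ and $k$, the expectation of this area is

$$\int_{|\Omega|\le3R+\epsilon}\big(\chi,T_{\epsilon,\Omega}^{\,k-j}\chi\big)\,d\Omega\le C\lambda_\epsilon^{(1-2\delta)n}.$$

Markov's inequality and a sum over $j$ and $k$ give

$$P_n^+\le Cn^3\lambda_\epsilon^{(1-2\delta)n}+O(\lambda^n),$$

with constants that do not depend on $n$. Letting $n\to\infty$ and then $\epsilon,\delta\to0$ yields $\limsup n^{-1}\ln P_n^+\le\ln\lambda$.

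#### 2. Lower bound

Fix a small $\epsilon>0$. Let $\mathcal A_n$ be the event that, for some $x_0$, the sequence $x_k=x_0-\omega_1-\dots-\omega_k$ satisfies

$$|x_k|<K_k-\epsilon\quad(0<k<n),\qquad |x_0|,\ |x_n|,\ K_0,\ K_n\le\epsilon/4 . \tag{16}$$

Let $\chi$ now be the indicator of $[-\epsilon/4,\epsilon/4]$. Averaging over $x_0$ in this interval gives $\mathbb P(\mathcal A_n)\ge c(\chi,T_{-\epsilon}^n\chi)$, with $c$ independent of $n$.

Choose a bounded unit vector $f\ge0$, compactly supported in the open interval where $V_{-\epsilon}>0$, such that $(f,T_{-\epsilon}f)\ge\lambda_{-\epsilon}-\epsilon$. The density $g$ is bounded below near the origin, so $T_{-\epsilon}^{n_0}\chi\ge cf$ for some $n_0$. For even $n\ge 2n_0$, Jensen's inequality for the spectral measure of $f$ then gives

$$\mathbb P(\mathcal A_n)\ge c\,\big(f,T_{-\epsilon}^{\,n-2n_0}f\big)\ge c\,(\lambda_{-\epsilon}-\epsilon)^{n-2n_0}. \tag{17}$$

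It remains to show that the slowly prepared chain locks on $\mathcal A_n$. We use a maximum principle for the torques, as Ikeda [9] does for a chain with uniform couplings. Put $s(t)=\min(t/\tau,1)$ and $u_k=I_k-sx_k$. Then $u_k(0)=0$, and $|u_0|,|u_n|\le\epsilon/2$ at all times. For $0<k<n$,

$$\dot u_k=K_k\cos\phi_k\,(u_{k+1}-2u_k+u_{k-1})-\dot s\,x_k .$$

Introduce the concave barrier

$$\beta_k=\frac\epsilon2+\epsilon\,\frac{k(n-k)}{n^2}\le\frac{3\epsilon}4 .$$

As long as all $|u_k|\le\beta_k$, the inner torques satisfy $|I_k|<K_k-\epsilon/4$. The inner phase differences then stay in $(-\pi/2,\pi/2)$, with $K_k\cos\phi_k>\epsilon/4$.

Consider the first time at which an inner $|u_k|$ reaches $\beta_k$, say with $u_k=\beta_k$. The second difference of $u$ at $k$ is then at most that of $\beta$, which is $-2\epsilon/n^2$. Hence

$$\dot u_k\le-\frac{\epsilon^2}{2n^2}+\frac{|x_k|}{\tau}.$$

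This is negative for large $\tau$, which is impossible at a first contact. The case $u_k=-\beta_k$ is symmetric.

Thus, on $\mathcal A_n$ and for all large $\tau$, the inner bonds never slip. After time $\tau$ the motion solves Eq. (1). So $\mathbb P(\mathcal A_n)$ is a lower bound both for $P_n^+$ and for the lower limit, as $\tau\to\infty$, of the locking probability after slow preparation. These quantities are monotone in $n$, which takes care of odd $n$. Equation (17) with $\epsilon\to0$ completes the proof of Theorem 2.

### D. Dependence of $\xi$ on disorder strength

To prove Theorem 3 we pass from the transfer operator to a Schrödinger operator, a standard device in one-dimensional statistical mechanics. Rescale $x=Fy$, and write $\psi=\sqrt Vf$. With the unitary Fourier transform,

$$\ell\big[\|f\|^2-(f,Tf)\big]=\int U(y)f^2\,dy+\int Q(p)|\hat\psi|^2\,dp, \tag{18}$$

where

$$U(y)=\ell\,\Phi(F|y|/\mu),\qquad Q(p)=\ell\,[1-\hat g(p/F)] .$$

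The minimum of Eq. (18) over unit vectors $f$ is $\ell(1-\lambda)$.

As $\mu\to\infty$ we have $F\to\infty$ and $F/\mu\to0$. Therefore $U\to|y|^\gamma$ and $Q\to|p|^\alpha$ pointwise, with $U\le C|y|^\gamma$ and $Q\le C|p|^\alpha$.

Take a smooth $\psi$ of compact support, and use $f=\psi/\sqrt V$ as a trial function. By dominated convergence, Eq. (18) tends to $(\psi,H\psi)$, while $\|f\|\to\|\psi\|$. Such functions are dense in the form domain of $H$, so

$$\limsup\ell(1-\lambda)\le E_0 .$$

For the converse, let $f$ be a normalized top eigenfunction. Then $\psi^2\le f^2$, and $\|\psi\|^2\ge\lambda\to1$. Equation (18) gives

$$\int U\psi^2\,dy+\int Q|\hat\psi|^2\,dp\le\ell(1-\lambda)\le C .$$

For any fixed $\Lambda$ and all large $\mu$,

$$U\ge\tfrac12\min(|y|^\gamma,\Lambda),\qquad Q\ge\tfrac12\min(|p|^\alpha,\Lambda).$$

The first bound holds because $\Phi$ is monotone. The second holds because $\hat g$ is bounded away from $1$ outside any neighborhood of the origin.

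Along any sequence $\mu\to\infty$, the functions $\psi$ are therefore tight in both $y$ and $p$. By the Kolmogorov–Riesz criterion, a subsequence converges in $L^2$ to a unit vector $\psi_\infty$. Fatou's lemma gives

$$\liminf\ell(1-\lambda)\ge(\psi_\infty,H\psi_\infty)\ge E_0 .$$

Hence $\ell(1-\lambda)\to E_0$. The same compactness shows that $H$ has a ground state, so $E_0>0$. With Eq. (5) this proves Theorem 3 and completes Theorem 1(b).

### E. Examples

*Lorentzian disorder.* For the distributions of Ref. [4] without cutoffs, $\ell=\sqrt{\pi\mu/2}$ and $H=|p|+|y|$. A Gaussian trial function gives $E_0\le2/\sqrt\pi$.

For a lower bound we use the entropic uncertainty relation [10]: the entropies of $|\psi|^2$ and $|\hat\psi|^2$ sum to at least $\ln(\pi e)$. A density with mean absolute value $z$ has entropy at most $\ln(2ez)$. Thus $\langle|y|\rangle\langle|p|\rangle\ge\pi/(4e)$, and $E_0\ge\sqrt{\pi/e}$. We conclude that

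$$\xi_+\sim a\sqrt\mu,\qquad 1.11<\frac{\pi}{\sqrt8}\le a=\frac{\sqrt{\pi/2}}{E_0}\le\sqrt{\frac e2}<1.17 . \tag{19}$$

A fixed cutoff on the frequencies makes their variance finite and changes the asymptotic exponent to $2/3$. Equation (5) applies with or without cutoffs.

*Finite variance.* For $\alpha=2$ and $\gamma=1$, the ground state is $\mathrm{Ai}(|y|-E_0)$. Here $-E_0=-1.01879\ldots$ is the first zero of $\mathrm{Ai}'$, so

$$\xi_+\sim\frac1{1.01879\ldots}\left(\frac{2\mu^2}{A^2\sigma^2}\right)^{1/3}. \tag{20}$$

For $\alpha=\gamma=2$, $H$ is the harmonic oscillator, and $\xi_+\sim\mu\sqrt{2/(A\sigma^2)}$.

*A chain solvable at every coupling.* Take $g(\omega)=\frac12e^{-|\omega|}$, and exponential couplings of mean $\mu$. Then $g$ is the Green's function of $1-d^2/dx^2$. For the even, positive top eigenfunction $f$, the function $\Psi=g*(\sqrt Vf)$ satisfies

$$\Psi-\Psi''=\lambda^{-1}e^{-|x|/\mu}\,\Psi .$$

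The decaying solution is the Bessel function $\Psi=J_{2\mu}\big(2\mu\lambda^{-1/2}e^{-|x|/2\mu}\big)$. Positivity and the condition $\Psi'(0)=0$ select the first positive zero $j'_{2\mu,1}$ of $J'_{2\mu}$. Therefore

$$\frac1{\xi_+}=2\ln\frac{j'_{2\mu,1}}{2\mu}\qquad\text{for all }\mu>0. \tag{21}$$

The classical expansion $j'_{z,1}\simeq z+0.8086\,z^{1/3}$ gives $1/\xi_+\simeq1.019\,\mu^{-2/3}$. This agrees with Eq. (20) for $A=1$ and $\sigma^2=2$.

## IV. CONCLUSIONS

The strong coupling step of the oscillator RG becomes an exact statement about the dynamics once the neighboring couplings are included as in Eq. (7). Iterating it gives the exponent $\nu=\alpha\gamma/(\alpha+\gamma)$, for both the mean cluster size and the tail of the size distribution, whatever the initial phases. This proves the values $1/2$ and $2/3$ predicted in Ref. [5], and it answers the question of universality raised in Ref. [4] for the distributions considered here. The transfer operator gives the maximal decay length exactly at every coupling. Near the synchronized limit, its amplitude depends on the disorder only through $\alpha$, $\gamma$, $A$, and $D$.

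The exact formulas concern $\xi_+$, which bounds the decay length for every preparation and is attained by slow preparation. We have not shown that a sudden start from equal or random phases gives the same amplitude. For such starts, and for the mean cluster size, we have determined the length only up to constant factors. Closing this gap would require more precise control of the torque carried by a slipping bond. It would also be interesting to find an analog of Eq. (7) on lattices with loops, where a single bond no longer separates two clusters.

## References

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

[2] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[3] S. H. Strogatz and R. E. Mirollo, Physica D **31**, 143 (1988); J. Phys. A **21**, L699 (1988).

[4] O. Kogan, J. L. Rogers, M. C. Cross, and G. Refael, Phys. Rev. E **80**, 036206 (2009); arXiv:0810.3075.

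[5] T. E. Lee, G. Refael, M. C. Cross, O. Kogan, and J. L. Rogers, Phys. Rev. E **80**, 046210 (2009); arXiv:0907.0511.

[6] A. Novick-Cohen and R. L. Pego, Trans. Amer. Math. Soc. **324**, 331 (1991); P. I. Plotnikov, Differential Equations **30**, 614 (1994).

[7] M. Helmers and M. Herrmann, *Hysteresis and phase transitions in a lattice regularization of an ill-posed forward-backward diffusion equation*, arXiv:1610.05447, Proposition 2.6.

[8] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Chap. 3.

[9] H. Ikeda, *Phase locking and long-range order in the one-dimensional Kuramoto model with hyperuniform frequencies*, arXiv:2612.33099.

[10] W. Beckner, Ann. of Math. **102**, 159 (1975); I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44**, 129 (1975).
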